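# QCD recoil to all orders and neural networks for the H → WW → ℓνℓν signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurements of H → WW → ℓνℓν rely on multivariate classifiers whose stability under QCD corrections has been tested numerically, one network at a time. In this paper we study the effect of the Higgs transverse momentum $q_T$ for all networks and at all orders. For any classifier of the charged leptons, with arbitrary lepton cuts, the acceptance changes by at most a fixed multiple of $q_T^{3/2}$, and this power is attained. However, no such bound exists once the missing transverse energy is an input. A closed-form boost of the leptons gives a uniform bound of order $q_T^2$. For selections without absolute rapidity cuts, a one-dimensional change of variable removes the dependence on $q_T$ altogether: the normalized network output is then the Born one at every order and in every jet bin. We also construct local counterterms that cancel the recoil to any chosen power for smooth selections, including rapidity cuts.

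## 1 Introduction

The decay H → WW → ℓνℓν drove the Higgs search at the Tevatron and is now a main channel for coupling measurements at the LHC. The two neutrinos prevent a reconstruction of the Higgs momentum. The signal is therefore identified through correlations of the leptons [1], often combined in an Artificial Neural Network (ANN).

The first higher-order calculation of an ANN output is due to Anastasiou, Dissertori, Grazzini, Stöckli and Webber [2]. Their network had five inputs: the two lepton transverse momenta, the dilepton mass $m_{\ell\ell}$, the azimuthal separation $\phi_{\ell\ell}$, and the missing transverse energy (MET). They found the shape of its output to be stable through NNLO and consistent with event generators. They expected the same whenever the inputs are leptonic.

The production process is now known much better. The rapidity distribution [3] and fiducial diphoton cross sections [4] have reached N³LO, and the jet-vetoed cross section has reached N³LL+N³LO [5].

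It has also become clear that cuts on colourless decay products can spoil the perturbative expansion. Standard two-body cuts give an acceptance that is linear in $q_T$ [6]. Salam and Slade [7] showed that this causes an early factorial growth of the series, and they designed cuts whose acceptance is quadratic in $q_T$, or flat at small $q_T$. Their constructions rest on two-body kinematics with a reconstructed boson. We know of no counterpart for the present decay, and of no bound on the recoil that is uniform in the classifier.

In this paper we supply both. The results are collected in Table 1.

| Inputs | Lepton cuts | Recoil correction |
|---|---|---|
| Charged leptons | arbitrary | $q_T^{3/2}$, uniform and sharp |
| Leptons and MET | arbitrary | no uniform bound |
| Leptons boosted as in Eq. (5.2) | arbitrary, on these inputs | $q_T^2$, uniform |
| Five light-front components | arbitrary, on these inputs | zero |
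| Leptons mapped as in Eq. (6.2) | invariant under longitudinal boosts | zero |
| Smooth weight with counterterms | arbitrary but smooth | $q_T^{2N}$ for any $N$ |

*Table 1: Dependence of the acceptance on the Higgs transverse momentum.*

Several earlier ideas are related to ours. Projections orthogonal to the recoil [8] and boost corrections [9] have been used to stabilize kinematic endpoints. Ref. [10] constructs weights of a single lepton energy whose mean is independent of the velocity of a scalar parent, though lepton cuts disturb this property. Ref. [11] divides out a computed acceptance for a reconstructed boson. Conditional quantile maps [12] are an established tool for decorrelating classifiers, and are usually learned from event samples [13]. The map we use is fixed by the decay matrix element alone. Finally, Ref. [14] shows that an infrared-safe network can be highly sensitive to hadronization, a warning similar to that of Section 5.

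The paper is organized as follows. Section 2 defines the recoil correction and Section 3 sets up the kinematics. Section 4 treats charged-lepton classifiers and Section 5 the missing energy. Exactly stable inputs are constructed in Section 6 and the counterterms in Section 7. Section 8 discusses the fixed-order series, and we conclude in Section 9.

## 2 Signal cross section and acceptance

We take a narrow Higgs boson of mass $M$, massless leptons, and a finite width $\Gamma_W$. We work at lowest electroweak order and neglect interference with the WW continuum. As the Higgs boson is a scalar and its decay products are colourless, production and decay factorize at all orders in $\alpha_s$. The production cross section $\sigma_H$ includes the branching ratio. It also includes any azimuthally symmetric cut on the hadrons alone, such as a jet veto or a jet bin.

With $p^\pm=E\pm p_z$, we label the Higgs momentum $q$ by its transverse part $\mathbf q$, of length $q_T$, and by $Y=\ln(q^+/M)$. This variable exceeds the usual rapidity by $\tfrac12\ln(1+q_T^2/M^2)$.

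A *classifier* $F$ is a measurable function of the event with values in $[0,1]$. The typical example is the preselection multiplied by the indicator of one bin of an ANN output. Let $A_F(q_T,Y)$ be its mean over the decay and over the direction of $\mathbf q$. As in the projection-to-Born method [15], we write

$$
\sigma_F=\int dY\,\frac{d\sigma_H}{dY}\,A_F(0,Y)+\int dq_T\,\Delta_F(q_T),\tag{2.1}
$$

$$
\Delta_F(q_T)=\int dY\,\rho(Y)\,\big[A_F(q_T,Y)-A_F(0,Y)\big],\qquad \rho=\frac{d\sigma_H}{dq_T\,dY}.\tag{2.2}
$$

The first term of Eq. (2.1) involves only a distribution integrated over $q_T$. We call the second term the recoil correction.

In Sections 4 and 5 we treat $\rho$ as an arbitrary function that vanishes outside a fixed interval and has four bounded derivatives. It may be negative, as happens at fixed order. We denote by $\|\rho\|$ the largest supremum of $|\rho|$ and of these derivatives. There, $O(q_T^p)$ stands for a quantity bounded by a constant times $\|\rho\|(q_T/M)^p$ for $q_T\le M$. The constant never depends on $F$.

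## 3 Observables and selection cuts

We require $m_{\ell\ell}\ge m_0$ for some $m_0>0$; Ref. [2] uses 16 GeV. All other lepton cuts are part of $F$. Two cuts of Ref. [2] mix leptons with hadrons and are not treated here: lepton isolation, and the use of jet directions in the MET cut.

For the charged leptons we define

$$
P^+=l_1^++l_2^+=Me^{y},\quad \xi=\frac{l_1^+}{P^+},\quad \mathbf P=\mathbf l_{1T}+\mathbf l_{2T},\quad \mathbf k=(1-\xi)\mathbf l_{1T}-\xi\,\mathbf l_{2T}.\tag{3.1}
$$

Then $s\equiv m_{\ell\ell}^2=\mathbf k^2/[\xi(1-\xi)]$. Let $\psi$ be the azimuth of $\mathbf k$ and set $\omega=(s,\xi,\psi)$. The two-lepton phase space is a constant times $d\omega\,dy\,d^2P$, where $d\omega=ds\,d\xi\,d\psi$.

The light-front boosts $p^+\to p^+$, $\mathbf p_T\to\mathbf p_T+p^+\mathbf u$ are Lorentz transformations [16], and they leave $\omega$ and $y$ unchanged. The one that removes the Higgs transverse momentum takes $\mathbf P$ to

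$$
\mathbf b=\mathbf P-z\,\mathbf q,\qquad z=P^+/q^+=e^{y-Y}.\tag{3.2}
$$

The lepton distribution is therefore $w(\omega,z,\mathbf b)\,d\omega\,dy\,d^2P$, where $w$ is the Born density. The recoil shifts only one of the six lepton variables. The size of the shift is not measurable, because $Y$ is not.

The neutrino pair has momentum $n=q-l_1-l_2$, and

$$
z\,n^2=(1-z)(zM^2-s)-\mathbf b^2=R^2-\mathbf b^2-r^2,\tag{3.3}
$$

$$
r=M(z-z_0),\qquad z_0=\frac{M^2+s}{2M^2},\qquad R=\frac{M^2-s}{2M}.\tag{3.4}
$$

At fixed $\omega$, the physical region is thus a ball of radius $R$ in the variables $(\mathbf b,r)$. On this ball $m_0^2/M^2\le s/M^2\le z\le1$.

We shall need $w$ to be smooth up to the surface of the ball. Define $a_i=2l_i\cdot n$, so that

$$
a_1=\xi zM^2+\frac{\xi\mathbf b^2+2\mathbf b\cdot\mathbf k+(1-\xi)s}{z}-s ,
$$

and $a_2$ follows from $\xi\to1-\xi$, $\mathbf k\to-\mathbf k$. Let $\nu_i$ be the neutrino from the same W boson as $l_i$. In the rest frame of $n$, let $\mathbf e$ be the direction of $\nu_1$ and put $x_i=a_i\,\mathbf e\cdot\hat{\mathbf l}_i$. The squared amplitude is proportional to $(l_1\cdot\nu_2)(l_2\cdot\nu_1)$ times two Breit–Wigner factors $B(t)=[(t-m_W^2)^2+m_W^2\Gamma_W^2]^{-1}$. Hence

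$$
w=\mathcal N\int\frac{d\Omega_{\mathbf e}}{4\pi}\,(a_1+x_1)(a_2-x_2)\,B\!\left(\frac{a_1-x_1}{2}\right)B\!\left(\frac{a_2+x_2}{2}\right),\tag{3.5}
$$

with $\mathcal N$ a normalization constant. This is positive when $a_1a_2>0$, also at $n^2=0$.

Multiply the integrand by a smooth cutoff in $x$ that equals one on the physical range, and write it as a Fourier integral over $e^{i\lambda\cdot x}$. The angular average of $e^{i\lambda\cdot x}$ is $j(\lambda^TG\lambda)$, where

$$
j(t)=\frac{\sin\sqrt t}{\sqrt t},\qquad G_{ii}=a_i^2,\qquad G_{12}=a_1a_2-2sn^2 .
$$

Here $G$ is the Gram matrix of the vectors $a_i\hat{\mathbf l}_i$, so it is positive semidefinite on the ball. All derivatives of $j$ are bounded for $t\ge0$, and the Fourier transform decreases faster than any power of $\lambda$. We may therefore differentiate under the integral. Since $z$ is bounded away from zero, every derivative of $w$ in $(\mathbf b,r)$ is bounded on the closed ball, uniformly in $\omega$.

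## 4 Higgs $p_T$ and the charged-lepton distributions

We first consider classifiers that depend only on the charged-lepton momenta in the laboratory. Define

$$
\chi(\tau)=\big\langle(\tau+\cos\varphi)_+^{1/2}\big\rangle-\tau_+^{1/2},\qquad c_0=\tfrac12\int d\tau\,|\chi(\tau)| ,\tag{4.1}
$$

where $\langle\cdot\rangle$ is an azimuthal average and $x_+=\max(x,0)$.

**Result 1.** *The supremum over all such classifiers is*

$$
\sup_F|\Delta_F(q_T)|=c_0\,\kappa\,q_T^{3/2}\int dY\,|\rho(Y)|+O(q_T^2),\tag{4.2}
$$

$$
\kappa=\frac{2\sqrt2}{M}\int d\omega\int_0^{2\pi}\! d\phi\;R^{3/2}z_0^{1/2}\;w\big(\omega,z_0,(R\cos\phi,R\sin\phi)\big)>0 .\tag{4.3}
$$

In particular, no network and no set of cuts on the charged leptons can produce the linear term familiar from H → γγ.

We derive Eq. (4.2) in three steps. The estimates are made at fixed $\omega$ and $y$ and are uniform in both. These variables have bounded ranges and can be integrated at the end. The symbol $L^1$ refers to the integral of the absolute value over $\mathbf P$.

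*The recoil as a rotation.* On the ball, set $f(\mathbf b,r)=\rho(y-\ln z)\,w/(Mz)$. This function has four bounded derivatives. After integration over $Y$, the lepton density is

$$
g_{\mathbf q}(\mathbf P)=\int dr\,f\big(\mathbf P-z_0\mathbf q-r\,\mathbf q/M,\;r\big),\tag{4.4}
$$

and $\Delta_F=\int d\omega\,dy\,d^2P\,F\,(\langle g_{\mathbf q}\rangle-g_0)$.

We resolve transverse vectors along $\mathbf q$ and perpendicular to it. With $\tan\alpha=q_T/M$, define

$$
p_\parallel=(P_\parallel-z_0q_T)\cos\alpha=b_\parallel\cos\alpha+r\sin\alpha,\qquad p_\perp=P_\perp=b_\perp .\tag{4.5}
$$

Together with $t=r\cos\alpha-b_\parallel\sin\alpha$, this is a rotation of the ball. Hence $g_{\mathbf q}(\mathbf P)=\cos\alpha\;h_\alpha(\mathbf p)$, where the density of $\mathbf p$ is

$$
h_\alpha(\mathbf p)=\int_{-S}^{S}dt\;f(p_\parallel\cos\alpha-t\sin\alpha,\;p_\perp,\;p_\parallel\sin\alpha+t\cos\alpha),\qquad S=(R^2-\mathbf p^2)_+^{1/2}.\tag{4.6}
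$$

The limits do not depend on $\alpha$. Taylor's theorem then gives, uniformly on the disc $|\mathbf p|\le R$,

$$
h_\alpha=g_0+\alpha\,\hat{\mathbf q}\cdot\mathbf H+O(q_T^2),\qquad \mathbf H(\mathbf p)=\int_{-S}^{S}dt\,(\mathbf p\,\partial_r-t\,\nabla_{\mathbf b})f(\mathbf p,t).\tag{4.7}
$$

*Reduction to a translation.* We have $g_0=S\Psi$, with $\Psi(\mathbf p)=\int_{-1}^1du\,f(\mathbf p,uS)$. Only the part $f_e$ of $f$ that is even in $r$ contributes to $\Psi$. The identity $r^{-1}\partial_rf_e(r)=\int_0^1du\,f_e''(ur)$ shows that each derivative with respect to $S^2$ costs two derivatives of $f$. Thus $\Psi$ has two bounded derivatives on the disc. By Whitney's extension theorem [17], it extends to a bounded function on the plane with a bounded Lipschitz gradient. The bounds are independent of $R$, because the disc is convex. The same reasoning shows that $\mathbf H$ is $S$ times a Lipschitz function.

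The gradient of $S$ is integrable, and so are those of $g_0$ and $\mathbf H$. A translation of size $d$ therefore changes each of these functions by $O(d)$ in $L^1$, and the rescaling by $\cos\alpha$ changes them by $O(\alpha^2)$. Inserting Eqs. (4.5) and (4.7), we obtain in $L^1$

$$
g_{\mathbf q}(\mathbf P)=g_0(\mathbf P-\mathbf d)+\alpha\,\hat{\mathbf q}\cdot\mathbf H(\mathbf P)+O(q_T^2),\qquad \mathbf d=z_0\mathbf q .
$$

The middle term vanishes in the azimuthal average. In the first term we expand $\Psi(\mathbf P-\mathbf d)$ about $\mathbf P$. As $\langle\mathbf d\rangle=0$, the linear part of this expansion contributes

$$
-\big\langle[S(\mathbf P-\mathbf d)-S(\mathbf P)]\;\mathbf d\cdot\nabla\Psi(\mathbf P)\big\rangle ,
$$

which is $O(d^2)$ in $L^1$. We are left with

$$
\langle g_{\mathbf q}\rangle-g_0=\Psi(\mathbf P)\,\big[\langle S(\mathbf P-\mathbf d)\rangle-S(\mathbf P)\big]+O(q_T^2).\tag{4.8}
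$$

*The endpoint.* Replace $R^2$ by $R^2+d^2$ in $S(\mathbf P-\mathbf d)$. The $L^1$ error is the difference in volume between two hemispheres,

$$
\tfrac{2\pi}{3}\big[(R^2+d^2)^{3/2}-R^3\big]=O(d^2).
$$

With $P=|\mathbf P|$, the bracket in Eq. (4.8) then equals

$$
(2dP)^{1/2}\,\chi(\tau),\qquad \tau=\frac{R^2-P^2}{2dP}.
$$

We now use $\tau$ and the azimuth $\phi$ of $\mathbf P$ as coordinates. Put $x=\tau d$ and $D=(R^2+x^2)^{1/2}$, so that $P=D-x$ and $|dP/dx|=P/D$. This gives

$$
\int d^2P\,F\,(\langle g_{\mathbf q}\rangle-g_0)=d^{3/2}\!\int d\phi\,d\tau\,F\,\chi(\tau)\,\mu(\tau d)+O(q_T^2),\qquad \mu(x)=\frac{\sqrt2\,P^{5/2}\,\Psi}{D}.\tag{4.9}
$$

The function $\chi$ vanishes for $\tau<-1$ and behaves as $-\tau^{-3/2}/16$ at large $\tau$. For $x\ge-d$, the variable $P$ is bounded and $P\le2D$. Moreover $|\partial_x(P^{5/2}/D)|\le\tfrac72P^{5/2}/D^2\le14P^{1/2}$. It follows that $\mu$ is bounded and Lipschitz, uniformly in $R$. Replacing $\mu(\tau d)$ by $\mu(0)$ therefore costs at most a constant times

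$$
d^{3/2}\int d\tau\,|\chi(\tau)|\,\min(1,|\tau|d/M)=O(d^2).
$$

The remaining factor is

$$
\mu(0)=\frac{2\sqrt2\,R^{3/2}}{Mz_0}\;\rho(y-\ln z_0)\;w\big(\omega,z_0,R\hat{\mathbf P}\big).
$$

Finally, $\int_{-\infty}^T\chi\,d\tau=\tfrac23[\langle(T+\cos\varphi)_+^{3/2}\rangle-T_+^{3/2}]$ tends to zero as $T\to\infty$. The positive and negative parts of $\chi$ thus both have integral $c_0$. The extreme values of Eq. (4.9) are reached when $F$ is the indicator of either sign of $\chi\,\mu(0)$. Integrating over $y$ and $\omega$ yields Eq. (4.2).

The power $3/2$ does not require a classifier that varies with $q_T$. For the fixed cut $F=\theta(P-R)$, which selects $\tau<0$, Eq. (4.9) gives

$$
\Delta_F=\frac{\Gamma(5/4)}{3\sqrt\pi\,\Gamma(7/4)}\;\kappa\,q_T^{3/2}\int dY\rho+O(q_T^2).\tag{4.10}
$$

The constant in the remainder involves derivatives of the Breit–Wigner factors. Near $M=2m_W$, the asymptotic behaviour may therefore set in only at small $q_T$.

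## 5 Missing transverse energy

The situation changes when MET $=|\mathbf q-\mathbf P|$ is an input.

**Result 2.** *For classifiers of the five inputs of Ref. [2], $\sup_F|\Delta_F|$ does not tend to zero with $q_T$ for a fixed, generic profile $\rho$. There are infrared-safe networks with these inputs whose NLO cross section in one output bin is arbitrarily large.*

To see this, consider the following function of those inputs:

$$
T=\mathrm{MET}^2-p_{T1}^2-p_{T2}^2-2p_{T1}p_{T2}\cos\phi_{\ell\ell}=q_T^2-2\,\mathbf q\cdot\mathbf P .\tag{5.1}
$$

It vanishes at Born level and is nonzero with probability one when $q_T>0$. The bin $|T|>\epsilon$ is thus empty at $q_T=0$. At any $q_T>0$, its acceptance rises to that of the whole preselection as $\epsilon\to0$. This proves the first statement for any $\rho\ge0$ with nonzero preselected rate.

At NLO the $q_T$ spectrum is positive for $q_T>0$ and is not integrable at the origin. The cross section in the bin is finite for each $\epsilon$, and by monotone convergence it diverges as $\epsilon\to0$.

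A sigmoidal network with one hidden layer can approximate $T$ within $\epsilon/2$ on the bounded range of its inputs [18]. The bin in which its output exceeds $\epsilon$ in modulus contains no events with sufficiently small $q_T$, and it contains all events with $|T|>3\epsilon/2$. This proves the second statement.

This does not contradict the numerical findings for the network trained in Ref. [2]. It shows that leptonic inputs alone do not guarantee stability.

The missing energy can instead be used to improve on Result 1, since it determines $\mathbf q$. Define

$$
\tilde P_\parallel=\frac{M}{\sqrt{M^2+q_T^2}}\left(P_\parallel-\frac{M^2+m_{\ell\ell}^2}{2M^2}\,q_T\right),\qquad \tilde P_\perp=P_\perp .\tag{5.2}
$$

Rebuild the leptons from $(\omega,y,\tilde{\mathbf P})$, and replace MET by $|\tilde{\mathbf P}|$. This amounts to a light-front boost of the pair and is the identity at $q_T=0$. Any given network can be evaluated on these inputs without changing its Born output.

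**Result 3.** *For classifiers of $(\omega,y,\tilde{\mathbf P})$, including arbitrary rapidity cuts, $\sup_F|\Delta_F|=O(q_T^2)$.*

Indeed, $\tilde{\mathbf P}$ is the vector $\mathbf p$ of Eq. (4.5). Its density is given by Eq. (4.7), and the linear term there vanishes in the azimuthal average.

Trigger cuts act on the unboosted leptons. They can be accommodated by cutting slightly harder on the boosted ones, as in Ref. [7]. The boost is of order $q_T$, so the trigger cuts then hold automatically below some $q_0>0$. Above $q_0$, a quadratic bound holds trivially.

## 6 Artificial Neural Networks with recoil-independent inputs

We now remove the recoil correction completely. This section needs no smoothness assumption on $\rho$ and holds at every $q_T$.

Equation (3.2) shows that five of the six lepton variables, $(\omega,y,P_\perp)$, are untouched by the recoil. At $q_T=0$ we define $P_\perp$ by averaging over a reference direction. Any classifier of these five variables has $A_F(q_T,Y)=A_F(0,Y)$, even with cuts on $y$. This is true for any decay matrix element.

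The network of Ref. [2] also needs the sixth variable. Integrating over $y$ at fixed Higgs momentum, we find that $(\omega,\mathbf P)$ has the density

$$
u_{\mathbf q}(\omega,\mathbf P)=\int\frac{dz}{z}\,w(\omega,z,\mathbf P-z\mathbf q).\tag{6.1}
$$

It does not depend on $Y$, and so requires no knowledge of the production process. Let $\Phi_{\mathbf q}$ be the corresponding cumulative distribution of $P_\parallel$ at fixed $(\omega,P_\perp)$. Since $w>0$ almost everywhere on the ball, $\Phi_{\mathbf q}$ is continuous and strictly increasing on the allowed interval. Define

$$
P^*_\parallel=\Phi_0^{-1}\big(\Phi_{\mathbf q}(P_\parallel)\big),\qquad P^*_\perp=P_\perp .\tag{6.2}
$$

We rebuild the leptons from $(\omega,y,\mathbf P^*)$ and replace MET by $|\mathbf P^*|$. Background events outside the signal region can be assigned $\mathbf P^*=\tilde{\mathbf P}$.

**Result 4.** *For every classifier of $(\omega,\mathbf P^*)$,*

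$$
\sigma_F=A_F^{\rm Born}\;\sigma_H\tag{6.3}
$$

*to all orders in QCD and in every jet bin.*

For the derivation, fix $\mathbf q$ and $Y$. The variables $(\omega,P_\perp)$ have their Born distribution. Conditionally on them, $\Phi_{\mathbf q}(P_\parallel)$ is uniform on $[0,1]$, so $P^*_\parallel$ has the cumulative distribution $\Phi_0$. Hence $(\omega,\mathbf P^*)$ has the density $u_0$ for every Higgs momentum. The acceptance is a constant and factors out of the production integral.

The variables $(\omega,\mathbf P^*)$ determine all five inputs of Ref. [2] for the rebuilt leptons, as well as their rapidity difference. For any network and any preselection built from them, the normalized output distribution is therefore the Born one. It has no dependence on the scales, the parton densities, the shower or the jet multiplicity. Migration between jet bins cannot change its shape.

Two further properties are useful. First, $P_\parallel=b_\parallel+zq_T$ with $0<z\le1$, and quantiles respect pointwise inequalities. Thus

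$$
0\le P_\parallel-P_\parallel^*\le q_T .\tag{6.4}
$$

The map is therefore infrared safe and moves each lepton transverse momentum by at most $q_T$. If the thresholds on the rebuilt leptons exceed the trigger thresholds by $q_0$, Eq. (6.3) remains exact for the triggered sample with $q_T<q_0$.

Second, the map is invertible at given $\mathbf q$, and for the signal $(\omega,\mathbf P^*)$ is independent of the whole hadronic final state. If hadronic inputs are added to the network, QCD enters only through their own distribution.

Result 4 does not cover cuts on absolute rapidities, because the joint distribution of $y$ and $P_\parallel^*$ still depends on $q_T$. We turn to these next.

## 7 Counterterms for smooth selections

Let $U$ be a smooth, compactly supported function of the charged-lepton momenta, supported inside the detector acceptance. An example is a network with smooth inputs and activations, combined with smoothed cuts and bin edges. MET is replaced by its Born value $|\mathbf P|$.

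Let $K_i$ and $J_i$ be the real first-order differential operators that generate simultaneous boosts and rotations of the leptons. The Casimir operator $\mathcal C=\sum_i(K_i^2-J_i^2)$ commutes with $K_z$. Put $v=q_T/M$ and

$$
\mathcal D_n=\prod_{j=0}^{n-1}\frac{\mathcal C-(K_z+2j)(K_z+2j+2)}{4(j+1)^2},\qquad \mathcal E_0=1,\qquad \mathcal E_n=-\sum_{j=1}^n\mathcal D_j\,\mathcal E_{n-j}.\tag{7.1}
$$

**Result 5.** *For every $N$, the event weight $U_N=\sum_{n<N}v^{2n}\mathcal E_nU$ satisfies*

$$
A_{U_N}(q_T,Y)=A_U(0,Y)+O(v^{2N})\tag{7.2}
$$

*at each $Y$. The remainder is bounded in terms of the derivatives of $U$ through order $2N$, independently of the decay matrix element.*

The weight involves only the lepton momenta and $q_T$. Differential operators do not enlarge supports, so all laboratory cuts on the charged leptons are respected exactly.

To derive this, let $\mathcal A_U(q)$ be the mean of $U$ at Higgs momentum $q$, before the azimuthal average. For a scalar parent, $\mathcal A_{U\circ\Lambda}(q)=\mathcal A_U(\Lambda q)$ for every Lorentz transformation $\Lambda$. Each generator acting on $U$ can therefore be moved onto $q$. The operator $K_z$ becomes $\partial_Y$.

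The operator $\mathcal C$ becomes the Laplacian on the mass shell. This is clear for a Higgs boson at rest, where the $J_i$ give zero and the boosts move $q$ along three orthogonal geodesics. It then holds everywhere by invariance.

With $\mathbf v=\mathbf q/M$ and $\mathbf x=e^{-Y}\mathbf v$, the mass shell has the metric $dY^2+e^{2Y}d\mathbf x^2$. Its Laplacian is $\partial_Y^2+2\partial_Y+e^{-2Y}\nabla_{\mathbf x}^2$. In the variables $(Y,\mathbf v)$ this reads

$$
\mathcal A_{\mathcal CU}=\Big[(\partial_Y+\mathbf v\cdot\nabla_{\mathbf v})(\partial_Y+\mathbf v\cdot\nabla_{\mathbf v}+2)+\nabla_{\mathbf v}^2\Big]\mathcal A_U .\tag{7.3}
$$

The recoil shifts $\mathbf l_{iT}$ by $(l_i^+/q^+)\,\mathbf q$, with $l_i^+/q^+\le1$. The $\mathbf q$-derivatives of $\mathcal A_U$ are thus bounded by the transverse derivatives of $U$. The azimuthal average has an even Taylor expansion,

$$
A_U=\sum_{n<N}v^{2n}A^{(n)}_U(Y)+O(v^{2N}).
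$$

Comparing coefficients in Eq. (7.3) gives

$$
4(n+1)^2A^{(n+1)}_U=A^{(n)}_{\mathcal CU}-(\partial_Y+2n)(\partial_Y+2n+2)\,A^{(n)}_U .
$$

By induction,

$$
A^{(n)}_U(Y)=A_{\mathcal D_nU}(0,Y).\tag{7.4}
$$

Now apply this expansion to each term of $U_N$. For $k<N$, the coefficient of $v^{2k}$ is the Born mean of $\sum_{j=0}^k\mathcal D_j\mathcal E_{k-j}U$, with $\mathcal D_0=1$. It vanishes for $k\ge1$ by Eq. (7.1), which establishes Eq. (7.2).

To work at fixed ordinary rapidity instead of fixed $Y$, one multiplies $\sum_nv^{2n}\mathcal D_n$ by $(1+v^2)^{K_z/2}$ before inverting the series. The first counterterm then takes the form

$$
U_2=U-\frac{q_T^2}{4M^2}\big(K_x^2+K_y^2-J_x^2-J_y^2-J_z^2\big)U .\tag{7.5}
$$

The derivation used only that the parent is a scalar. It applies to any decay, with any number of visible and invisible particles. The weights can be negative, and the counterterms may be switched off above any fixed $q_T$.

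## 8 Recoil corrections at fixed order

At relative order $\alpha_s^n$, the standard small-$q_T$ expansion [19] with smooth parton densities gives $\|\rho\|\lesssim q_T^{-1}\ln^{2n-1}(M/q_T)$. Given this bound, the region $q_T<q_0$ contributes at most a constant times

$$
(q_0/M)^p\,\ln^{2n-1}(M/q_0)
$$

to the recoil correction. Here $p=3/2$, $2$ and $2N$ for Results 1, 3 and 5. In the first two cases the constant is the same for every network.

The significance of $p$ can be illustrated with the double-logarithmic model of Ref. [7]. What follows is an estimate within that model, and none of our results depends on it. With $L=\ln(M/2q_T)$ and $\bar a=2C_A\alpha_s/\pi$, a term $(2q_T/M)^p$ in the acceptance contributes

$$
\int_0^\infty dL\;2\bar aL\,e^{-\bar aL^2-pL}\sim\sum_{n\ge1}(-1)^{n+1}\frac{(2n)!}{n!}\left(\frac{\bar a}{p^2}\right)^n .\tag{8.1}
$$

For five flavours, the smallest term scales as $(\Lambda_{\rm QCD}/M)^{23p^2/144}$ [7]. Table 2 lists the first terms.

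| $p$ | $n=1$ | $n=2$ | $n=3$ | $n=4$ | $23p^2/144$ |
|---|---|---|---|---|---|
| 1 | 0.48 | 0.68 | 1.6 | 5.5 | 0.16 |
| 3/2 | 0.21 | 0.14 | 0.14 | 0.21 | 0.36 |
| 2 | 0.12 | 0.043 | 0.026 | 0.021 | 0.64 |
| 4 | 0.030 | 0.0027 | 0.00040 | 0.00008 | 2.56 |

*Table 2: Moduli of the terms in Eq. (8.1) for $\alpha_s=0.125$. Each row is to be multiplied by the corresponding coefficient in the acceptance.*

In this model, the single counterterm of Eq. (7.5) makes the smallest term parametrically smaller than the usual $\Lambda_{\rm QCD}^2/M^2$ power correction.

## 9 Conclusions

In this paper we have extended the NNLO stability of one network, found in Ref. [2], to statements about all networks at all orders in QCD. For charged-lepton inputs, the largest possible recoil correction scales as $q_T^{3/2}$, and we have computed its coefficient. With MET as an input there is no uniform bound. The boost of Eq. (5.2) gives a uniform quadratic bound without changing the Born output.

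We have also removed the recoil correction exactly. This is possible for five lepton variables with cuts on $y$, and for all the inputs of Ref. [2] in the absence of absolute rapidity cuts. With all inputs and all lepton cuts together, counterterms cancel it to any power for smooth selections. These constructions extend the approach of Ref. [7] to a decay in which the boson cannot be reconstructed.

All our statements refer to particle-level momenta, and we have performed no simulation. Lepton isolation, MET resolution, QED radiation and the effect on the separation from background remain to be studied. In particular, we do not address the lower PYTHIA acceptance found in Ref. [2], which arose there from the jet veto and the isolation cut.
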